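\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}

\title{Algorithms for Brascamp-Lieb inequalities with binary exponents,\\ via the distance to infeasibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg, Gurvits, Oliveira and Wigderson gave algorithms that test a Brascamp-Lieb (BL) datum for feasibility, find a violating subspace, and compute the BL constant together with an almost optimal scaling. Their running time is polynomial in the common denominator $d$ of the exponents, and so exponential in the input length.

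We show that $d$ can be replaced by $\min(d,D)$, at a cost polynomial in $\log d$. Here $D$ is the product of the numbers $\min(\text{rank},\text{corank})$ over those maps for which this number is at least $3$. The algorithms are deterministic, work in the bit model, and are polynomial in the number of digits of accuracy. In particular, BL constants with binary exponents are computable in polynomial time for any number of maps of rank or corank at most two, together with a bounded number of arbitrary maps. The parameter $D$ is optimal up to a polynomial, because the scaling may need $\sqrt D$ bits even at constant accuracy.

The main tool applies to all data. In polynomial time, it either computes the constant or finds an infeasible datum exponentially close to the input. It also yields polynomial time algorithms for randomly perturbed data of any rank, and for constructing high-precision solutions to Horn's problem.
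\end{abstract}

\section{Introduction}

We first fix notation and recall the structural facts that we need. We then review the known algorithms, state our results, outline the method and give two applications.

\subsection{The Brascamp-Lieb inequalities: setting and conventions}

A \emph{BL datum} $(\B,\p)$ consists of surjective linear maps $B_j:\R^n\to\R^{n_j}$ with $n_j\ge1$, and exponents $p_j\ge0$, for $j=1,\dots,m$. Its \emph{constant} $\BL(\B,\p)$ is the least $C\in(0,\infty]$ such that
\[
\int_{\R^n}\prod_j f_j(B_jx)^{p_j}\,dx\le C\prod_j\Big(\int_{\R^{n_j}} f_j\Big)^{p_j}
\]
for all integrable $f_j\ge0$. The datum is \emph{feasible} if its constant is finite.

\begin{theorem}[\cite{BCCT}, \cite{Lieb}]\label{thm:structure}
A datum is feasible if and only if $\sum_jp_jn_j=n$ and
\begin{equation}\label{eq:dim}
\dim V\le\sum_jp_j\dim(B_jV)\qquad\text{for all subspaces }V\subseteq\R^n .
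\end{equation}
In that case $\BL(\B,\p)^2=\sup_{X_j\succ0}\ \prod_j(\det X_j)^{p_j}\big/\det\big(\sum_jp_jB_j^TX_jB_j\big)$.
\end{theorem}

Let $Q_\B$ be the polyhedron of all $\p\ge0$ satisfying \eqref{eq:dim}. We use this notation also for maps that are not surjective. The \emph{BL polytope} $P_\B$ is the face of $Q_\B$ on which $\sum_jp_jn_j=n$. This equation is trivial to check, and the statements in this introduction assume that it holds.

A \emph{scaling} of $\B$ is a tuple $B_j'=C_j^{-1}B_jC$ with $C$ and all $C_j$ invertible. A change of variables gives
\begin{equation}\label{eq:change}
\BL(\B',\p)=\BL(\B,\p)\,|\det C|^{-1}\prod_j|\det C_j|^{p_j}.
\end{equation}
For $0<\eps\le1$, an \emph{$\eps$-scaling} is a choice of rational $C,C_1,\dots,C_m$ such that
\[
\|B_j'B_j'^T-I\|\le\eps\ \text{ for all }j,\qquad \Big\|\sum_jp_jB_j'^TB_j'-I\Big\|\le\eps,\qquad \BL(\B',\p)\le1+\eps .
\]
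Here $\|\cdot\|$ is the operator norm. We write $\|\B-\B'\|=\max_j\|B_j-B_j'\|$.

\paragraph{\textit{Measuring the input}}
The matrices $B_j$ are rational, of total binary length $b$. The exponents are rational, with common denominator $d$. Running times count bit operations, so polynomial time means time polynomial in $b$ and $\log d$.

\subsection{Earlier and new results}

\paragraph{\textit{Earlier algorithms}}
Garg, Gurvits, Oliveira and Wigderson~\cite{GGOW} decide feasibility and find a subspace violating \eqref{eq:dim} in time $\poly(b,d)$. They approximate the constant and scale the datum in time $\poly(b,d,1/\eps)$. They ask whether $d$ can be replaced by $\log d$, whether $1/\eps$ can be replaced by $\log(1/\eps)$, and whether one can optimize over $P_\B$ efficiently.

The algorithm of Allen-Zhu, Garg, Li, Oliveira and Wigderson~\cite{AGLOW} answers the second question, with time $\poly(b,d,\log(1/\eps))$. For binary exponents, Franks~\cite{Franks} gave an approximate membership test with inverse polynomial accuracy. Hirai~\cite{Hirai} gives further tests of this kind and a recent account of the problem.

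Stronger results are known for small ranks. When all $n_j=1$, the constant can be computed in polynomial time~\cite{SV}. When all $n_j\le2$, membership and optimization take polynomial time, by work of Hirai, Iwamasa, Oki and Soma~\cite{HIOS} building on Franks, Soma and Goemans~\cite{FSG}. These rank-two algorithms do not compute the constant.

\paragraph{\textit{Replacing the denominator}}
Put
\[
\rho_j=\min(n_j,\,n-n_j),\qquad D=\prod_{j:\ \rho_j\ge3}\rho_j .
\]
The number $D$ depends only on the dimensions. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm, running in time
\[
\poly\big(b,\ \log d,\ \log(1/\eps),\ \min(d,D)\big),
\]
that decides whether $(\B,\p)$ is feasible. If it is not, the algorithm outputs a subspace violating \eqref{eq:dim}. If it is, the algorithm outputs a $(1+\eps)$-approximation of $\BL(\B,\p)$ and an $\eps$-scaling.

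Moreover, a rational linear function can be optimized exactly over $P_\B$ in deterministic time polynomial in $b$, $D$ and the binary length of the function.
\end{theorem}

This contains the polynomiality results for BL data in \cite{GGOW,AGLOW,SV,HIOS}. It answers all three questions of~\cite{GGOW} whenever $D$ is polynomially bounded. For instance, the datum may have any number of maps of rank or corank at most $2$, together with $O(\log b)$ maps of bounded rank and $O(1)$ arbitrary maps. To our knowledge, the polynomial time algorithm for the constant is new already in rank two.

\paragraph{\textit{The parameter $D$ is needed}}
One would like to remove $\min(d,D)$ from the running time altogether. This is impossible, even for $\eps=1$.

\begin{theorem}\label{thm:lower}
Let $\rho_1,\dots,\rho_K\ge3$ be integers. There is a feasible datum, with $b$ and $\log d$ polynomial in $\sum_k\rho_k$, that consists of maps of ranks $\rho_1,\dots,\rho_K\le n/2$ and maps of rank at most $2$, and for which every $1$-scaling has binary length at least $\prod_k(\rho_k-1)\ge\sqrt D$.
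\end{theorem}

So the scaling problem with binary exponents takes polynomial time in rank two and exponential time in rank three. This bound concerns algorithms that output a scaling. We prove no lower bound for feasibility or for the value of the constant alone.

\paragraph{\textit{Arbitrary data}}
Theorem~\ref{thm:main} is derived from an algorithm that runs in polynomial time on every input.

\begin{theorem}\label{thm:alt}
Given $(\B,\p)$ and $\eps,\theta\in(0,1]$, a deterministic algorithm outputs one of the following in time $\poly(b,\log d,\log(1/\eps),\log(1/\theta))$:
\begin{enumerate}
\item[(a)] a certificate of feasibility, a $(1+\eps)$-approximation of $\BL(\B,\p)$, and an $\eps$-scaling;
\item[(b)] rational maps $\B'$ with $\|\B'-\B\|\le\theta$, and a subspace violating \eqref{eq:dim} for $(\B',\p)$.
\end{enumerate}
\end{theorem}

Thus a feasible input can be hard only if it is extremely close to an infeasible one. Such inputs are rare in the sense of smoothed analysis~\cite{ST}.

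\begin{theorem}\label{thm:smooth}
There is a polynomial $c=c(n,m)$ with the following property. Let $\sigma,\gamma\in(0,1]$ be rational and let $N\ge2^c/\gamma$ be an integer. Form $\B$ from arbitrary rational matrices by adding to each entry an independent uniform element of $\{\sigma i/N:0\le i<N\}$. With probability at least $1-\gamma$, the following holds for all $\p$ simultaneously: with $\theta=\sigma\gamma2^{-c}$, outcome (b) of Theorem~\ref{thm:alt} occurs only if $(\B,\p)$ is infeasible.
\end{theorem}

\subsection{Computing the BL constant via regularized scaling}

The reduction to operator scaling in~\cite{GGOW} creates matrices of size at least $d$, so we work with the datum directly. The constant is determined by the infimum of a function $\varphi(X)$ of a positive definite matrix. We minimize $\varphi(X)+\delta\tr(X+X^{-1})$ for an exponentially small $\delta$.

If the penalty is negligible at the minimizer, then the gradient of $\varphi$ is tiny there. This certifies both feasibility and the value of the constant. Otherwise the spectrum of $X$ has a large gap. The eigenspace above the gap then violates \eqref{eq:dim} after a tiny change of the maps.

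For exact answers we need to know that a tiny change cannot shrink $Q_\B$. It suffices to check this at the \emph{vertices} of $Q_\B$, and this is what removes the dependence on $\p$. We show that a point of denominator $\Delta$ survives changes of size $2^{-\poly(b,\Delta)}$, and that vertices have denominator at most $4n^2D$.

Several ingredients come from earlier work. The minimization uses the regularized Newton method of~\cite{AGLOW,BFGOWW}. Reading subspaces off the spectrum of a Gaussian goes back to~\cite{BCCT}. Well-conditioned near-extremizers are studied in~\cite{BBBCF,BGT}, and ranks taken at a threshold are used to bound BL constants in~\cite{BH}. Measuring complexity by the distance to infeasibility is Renegar's idea~\cite{Renegar}. Other sources are credited where they are used.

\subsection{Applications in optimization and linear algebra}

One motivation of~\cite{GGOW} was to solve combinatorial problems by encoding them in BL polytopes. The next result covers every encoding with integral or half-integral vertices, whatever the ranks.

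\begin{corollary}\label{cor:vertices}
Suppose we are given $\Delta$ such that each vertex of $P_\B$ has denominator at most $\Delta$. Then we can decide feasibility, approximate the constant, find an $\eps$-scaling and optimize linear functions over $P_\B$, in deterministic time polynomial in $\Delta$, $\log(1/\eps)$ and the input length.
\end{corollary}

Horn's problem asks for symmetric matrices with prescribed spectra and sum zero. Franks~\cite{Franks} constructs approximate solutions in time polynomial in $1/\eps$. We obtain a logarithmic dependence.

\begin{corollary}\label{cor:horn}
Suppose that there are real symmetric $n\times n$ matrices with sum zero and given rational spectra $\lambda^{(1)},\dots,\lambda^{(k)}$. A randomized algorithm computes, with probability at least $1/2$ and to entrywise precision $\eps$, symmetric matrices with these spectra whose sum has norm at most $\eps$. Its running time is polynomial in $\log(1/\eps)$ and the binary length of the spectra.
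\end{corollary}

\paragraph{\textit{Organization of the paper}}
Sections~\ref{sec:cert}--\ref{sec:alt} prove Theorem~\ref{thm:alt}. Section~\ref{sec:robust} studies the behavior of $Q_\B$ under perturbation, and Section~\ref{sec:exact} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:vertices}. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:smooth} treats random data and Horn's problem, and Section~\ref{sec:open} lists open questions.

\section{Certificates for feasibility and for the constant}\label{sec:cert}

In this section we show that one matrix inequality certifies feasibility and determines the constant. For $X\succ0$ define
\begin{gather*}
\varphi(X)=\sum_jp_j\log\det(B_jXB_j^T)-\log\det X,\\
P_j(X)=X^{1/2}B_j^T(B_jXB_j^T)^{-1}B_jX^{1/2},\qquad S(X)=\sum_jp_jP_j(X).
\end{gather*}
The matrix $P_j(X)$ is the orthogonal projection onto the column space of $X^{1/2}B_j^T$. We write $\Pi_V$ for the orthogonal projection onto a subspace $V$.

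For a feasible datum,
\begin{equation}\label{eq:inf}
-2\log\BL(\B,\p)=\inf_{X\succ0}\varphi(X).
\end{equation}
To see this, apply the identity $\log\det A=\min_{X\succ0}(\tr AX-\log\det X)-n$ to the denominator in Theorem~\ref{thm:structure}. Then exchange the infima and use the same identity to minimize over each $X_j$.

The next lemma is the BL counterpart of an estimate for almost doubly stochastic matrices~\cite{LSW}.

\begin{lemma}\label{lem:cert}
Let $\p\ge0$ have denominator $d$, and suppose that $S(X)\succeq(1-\eta)I$ with $0\le\eta<1/(nd)$. Then $\p\in Q_\B$. If also $\sum_jp_jn_j=n$, then $\|S(X)-I\|\le n\eta$ and
\[
e^{-\varphi(X)/2}\le\BL(\B,\p)\le(1-nd\eta)^{-n/2}\,e^{-\varphi(X)/2}.
\]
\end{lemma}

\begin{proof}
Replace $B_j$ by $(B_jXB_j^T)^{-1/2}B_jX^{1/2}$. By \eqref{eq:change}, we may then assume that $X=I$, $B_jB_j^T=I$ and $\varphi(I)=0$. For every subspace $V$,
\[
\sum_jp_j\dim(B_jV)\ge\sum_jp_j\tr(B_j^TB_j\Pi_V)\ge(1-\eta)\dim V>\dim V-1/d .
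\]
The left side is a multiple of $1/d$, so \eqref{eq:dim} holds.

Now assume $\sum_jp_jn_j=n$. Then $\tr S(I)=n$, which gives the norm bound. Put $\mu=1-nd\eta$. By \eqref{eq:inf}, it remains to show that $\varphi(Y)\ge n\log\mu$ for all $Y\succ0$.

Choose orthonormal bases in which $Y$ and all $B_jYB_j^T$ are diagonal. Call their diagonal entries $y_i$ and $w_r$, where $r=(j,l)$ ranges over the rows of all the maps. Put $a_{ri}=p_j(B_j)_{li}^2$ and $p_r=p_j$. The matrix $a$ has row sums $p_r$ and column sums at least $1-\eta$. Also $\sum_ia_{ri}y_i=p_rw_r$.

For a set $A$ of rows and a set $J$ of columns, put $\kappa=\sum_{r\in A}p_r+|J|-n$. Then
\[
\sum_{r\in A,\,i\in J}a_{ri}\ge(1-\eta)|J|-\sum_{r\notin A}p_r\ge\kappa-n\eta .
\]
If $\kappa>0$ then $\kappa\ge1/d$. So the left side is at least $\mu\kappa$ in all cases. By the max-flow min-cut theorem there is a matrix $a'$ with $0\le a'_{ri}\le a_{ri}/\mu$, row sums $p_r$ and column sums $1$. Jensen's inequality now gives
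\[
-\varphi(Y)=\sum_{r,i}a'_{ri}\log\frac{y_i}{w_r}\le n\log\Big(\frac1{\mu n}\sum_{r,i}a_{ri}\frac{y_i}{w_r}\Big)=-n\log\mu .\qedhere
\]
\end{proof}

\section{Minimizing the regularized objective}\label{sec:newton}

In this section we check that the Newton method of~\cite{AGLOW,BFGOWW} applies directly to
\[
F(X)=\varphi(X)+\delta\tr(X+X^{-1}),
\]
at a cost polynomial in $\log d$. Here and in the next section, $\p$ is any rational point of $[0,n+1]^m$. Accuracy parameters are taken to be powers of two whenever convenient.

\begin{proposition}\label{prop:newton}
For $0<\delta<1$, one can compute in time $\poly(b,\log d,\log(1/\delta))$ rational numbers $x_1\ge\dots\ge x_n>0$ and a rational orthonormal basis $u_1,\dots,u_n$ such that $X=\sum_ix_iu_iu_i^T$ satisfies
\begin{equation}\label{eq:stat}
\|S(X)-I+\delta(X-X^{-1})\|\le\delta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{The search region.} Put $\Lambda=n+mn(n+1)$. If $e^{-t}X\preceq X'\preceq e^tX$, then $|\varphi(X')-\varphi(X)|\le\Lambda t$. On the set $\Omega=\{X:F(X)\le F(I)+1\}$, the number $t=\|\log X\|$ therefore satisfies $\delta e^t\le\Lambda t+2n+1$. Hence $t\le t_0$ for some $t_0=O(\log(\Lambda/\delta))$ with $t_0\ge1$. It follows that $F$ has a minimizer $X_*$, and that $F(I)-F(X_*)\le\Lambda t_0+2n$. If $CC^T\in\Omega$, then $X_*=Ce^{H_*}C^T$ for a symmetric $H_*$ with $\|H_*\|_F\le R:=2\sqrt n\,t_0$.

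\emph{The local model.} For symmetric $H$, put $f(s)=F(Ce^{sH}C^T)$. We claim that $f''\ge0$ and $|f'''|\le2\|H\|f''$. The penalty has these properties, since it is a nonnegative combination of functions $e^{s\lambda}$ with $|\lambda|\le\|H\|$. The term $\log\det(Ce^{sH}C^T)$ is affine in $s$.

For a term $h(s)=\log\det(Ae^{sH}A^T)$, let $P$ be the orthogonal projection onto the column space of $e^{sH/2}A^T$, and put $Y=(I-P)HP$. Then $P'=(Y+Y^T)/2$, and so
\[
h'=\tr PH,\qquad h''=\|Y\|_F^2,\qquad h'''=\tr Y^THY-\tr YHY^T .
\]
This proves the claim.

Write $f'(0)=\langle g,H\rangle$ and $f''(0)=\mathcal Q(H)$. By the formulas above, $g$ and $\mathcal Q$ are computable exactly from a rational $C$. The matrix $g$ is orthogonally similar to the matrix in \eqref{eq:stat} at $X=CC^T$. For $\|H\|_F\le1/4$, the claim gives $f''(0)/2\le f''(s)\le2f''(0)$ on $[0,1]$. Hence
\begin{equation}\label{eq:model}
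\langle g,H\rangle+\tfrac14\mathcal Q(H)\le F(Ce^HC^T)-F(CC^T)\le\langle g,H\rangle+\mathcal Q(H).
\end{equation}

\emph{The iteration.} Start from $C=I$. In each step, minimize the right side of \eqref{eq:model} over the ball $\|H\|_F\le1/4$, to within an additive error $\xi$. This is a convex quadratic problem. Then replace $C$ by a rounding of $Ce^{H/2}$ that changes $F$ by at most $\xi$. Since $\|\log X\|\le t_0$ on $\Omega$, it suffices to keep $O(\log(\Lambda/(\delta\xi)))$ bits per entry.

Let $\Gamma=F(CC^T)-F(X_*)$ and $H_1=H_*/(4R)$. Convexity and the left side of \eqref{eq:model} give $\langle g,H_1\rangle+\mathcal Q(H_1)/4\le-\Gamma/(4R)$. So at $H_1/4$ the right side of \eqref{eq:model} is at most $-\Gamma/(16R)$. The gap after the step is therefore at most
\[
\Big(1-\frac1{16R}\Big)\Gamma+2\xi .
\]
If $32R\xi\le1$, all iterates stay in $\Omega$, and $\Gamma\le33R\xi$ after $O(R\log(\Lambda R/\xi))$ steps.

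\emph{Termination.} There is $L=\poly(\Lambda/\delta)\ge1$ such that $\mathcal Q(H)\le L\|H\|_F^2$ and $\|g\|_F\le L/2$ throughout $\Omega$. Taking $H=-g/(2L)$ in \eqref{eq:model} gives $\|g\|_F^2\le4L\Gamma$. With $\xi\le\delta^2/(600LR)$ we end with $\|g\|_F\le\delta/2$.

Finally, diagonalize $CC^T$ approximately, by Jacobi's method with rational rotations, and discard the off-diagonal part. This reaches error $2^{-t}$ in time polynomial in $t$ and the length of $C$. A polynomially large $t$ changes the left side of \eqref{eq:stat} by at most $\delta/2$.
\end{proof}

\section{A scaling or a nearby infeasible datum}\label{sec:alt}

In this section we prove Theorem~\ref{thm:alt}. We first describe how the maps are perturbed.

\begin{construction}[\textbf{Rounding along a subspace}]\label{con:round}
Given $V$ and $\theta$, scan the rows of each $B_j$ in order. For a row $v$, let $v'$ be the component of $\Pi_Vv$ orthogonal to the vectors $\Pi_Vw$, where $w$ ranges over the rows of $B_j$ marked so far. If $|v'|>\theta/n$, mark $v$. Otherwise replace $v$ by $v-v'$. Call the resulting maps $\B^V$.
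\end{construction}

We have $\|\B^V-\B\|\le\theta$, and $\dim(B_j^VV)$ is the number of marked rows of $B_j$. Fix an integer $M\ge\max_j\|B_j\|$ of polynomial length, and put $\omega=(\theta/(nM))^n$.

\begin{lemma}\label{lem:gap}
Let $X=\sum_ix_iu_iu_i^T$ with $u_i$ orthonormal and $x_1\ge\dots\ge x_n>0$. Put $x_{n+1}=0$ and $V=\mathrm{span}(u_1,\dots,u_k)$. Then
\[
\tr\big(P_j(X)\Pi_V\big)\ge\Big(1-\frac{x_{k+1}}{\omega^2x_k}\Big)\dim(B_j^VV).
\]
\end{lemma}

\begin{proof}
Suppose $r$ rows of $B_j$ are marked. Their projections to $V$ form a matrix whose $r$ singular values are at most $M$ and have product at least $(\theta/n)^r$. So each of them is at least $M\omega$.

Let $y\in\R^{n_j}$ be supported on the marked rows, and put $w=X^{1/2}B_j^Ty$. Since $\Pi_V$ commutes with $X$,
\[
|\Pi_Vw|^2\ge x_kM^2\omega^2|y|^2,\qquad|(I-\Pi_V)w|^2\le x_{k+1}M^2|y|^2 .
\]
Hence $|\Pi_Vw|^2\ge(1-x_{k+1}/(\omega^2x_k))|w|^2$ on an $r$-dimensional subspace of the range of $P_j(X)$. Summing over an orthonormal basis of this subspace proves the lemma.
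\end{proof}

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Input}: maps $\B$, a rational $\p\in[0,n+1]^m$, and $\eta,\theta\in(0,1]$.
\begin{enumerate}
\item Compute $X$ by Proposition~\ref{prop:newton}, with $\delta=\frac\eta2\big(\frac{\eta\omega^2}{4n}\big)^n$.
\item For $k=1,\dots,n$, let $V=\mathrm{span}(u_1,\dots,u_k)$. If $\sum_jp_j\dim(B_j^VV)<k$, output $(\B^V,V)$ and stop.
\item Output $X$.
\end{enumerate}}}

\smallskip
Algorithm 1: Regularized scaling
\end{center}

\begin{proposition}\label{prop:alt}
Algorithm 1 runs in time $\poly(b,\log d,\log(1/\eta),\log(1/\theta))$. If it reaches step 3, then $S(X)\succeq(1-\eta)I$.
\end{proposition}

\begin{proof}
The time bound holds because $\log(1/\delta)$ is polynomial in these parameters. By \eqref{eq:stat} we have $S(X)\succeq(1-\delta(x_1+1))I$, so it suffices to show that $\delta(x_1+1)\le\eta$. Suppose not. As $\delta\le\eta/(8n)$, we get
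\[
x_1>\frac\eta{2\delta}>1\qquad\text{and}\qquad\delta(x_1-1-n)>\frac\eta2 .
\]
The ratios $x_{k+1}/x_k$, over all $k$ with $x_k\ge1$, have product at most $1/x_1$. So some $k$ with $x_k\ge1$ satisfies
\[
\frac{x_{k+1}}{x_k}\le x_1^{-1/n}\le\frac{\eta\omega^2}{4n}.
\]
Let $V$ be the corresponding subspace. The algorithm did not stop at this $k$, so Lemma~\ref{lem:gap} gives
\[
\tr\big(S(X)\Pi_V\big)\ge\Big(1-\frac\eta{4n}\Big)k\ge k-\frac\eta4 .
\]
On the other hand, \eqref{eq:stat} gives
\[
\tr\big(S(X)\Pi_V\big)\le k-\delta\sum_{i\le k}(x_i-x_i^{-1})+k\delta\le k-\delta(x_1-1-n)<k-\frac\eta2 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Run Algorithm 1 with $\eta=\eps/(8n^2d)$. Stopping in step 2 is outcome (b). Otherwise Lemma~\ref{lem:cert} applies, and $X$ certifies feasibility. Its hypothesis can be checked exactly, since it says that $\sum_jp_jB_j^T(B_jXB_j^T)^{-1}B_j\succeq(1-\eta)X^{-1}$.

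By the same lemma, $e^{-\varphi(X)/2}$ is within a factor $1+\eps/4$ of the constant. By \eqref{eq:change}, the matrices $C=X^{1/2}$ and $C_j=(B_jXB_j^T)^{1/2}$ satisfy the three inequalities defining an $(\eps/4)$-scaling. All these quantities and their inverses have norm at most $2^{\poly}$. So rational approximations with polynomially many bits give outcome (a).
\end{proof}

\section{Robustness of BL polytopes}\label{sec:robust}

In this section we find a $\theta$ such that perturbations of size $\theta$ cannot shrink $Q_\B$.

\subsection{Points with small denominators}

The next lemma adapts the Wronskian criterion of Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT}, which builds on the subspace designs of Guruswami and Kopparty~\cite{GK}.

Let $\q\in[0,n+1]^m$ have denominator $\Delta$, and put $T=\Delta(mn^2+1)$. Consider $\R^n$-valued polynomials $f(z)$ of degree less than $T$. Let $W_\q(\B)$ be the linear map that sends $f$ to the Taylor coefficients of $B_jf$ at $z=j$ of order less than $q_jT+n$, for $j=1,\dots,m$. Its dimensions are $\poly(n,m,\Delta)$. Its entries are linear in $\B$, with integer coefficients of length $\poly(n,m,\Delta)$.

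\begin{lemma}\label{lem:wronsk}
For any real maps $\B$, we have $\q\in Q_\B$ if and only if $W_\q(\B)$ is injective. The coefficients of any nonzero $f$ in its kernel span a subspace violating \eqref{eq:dim} for $\q$.
\end{lemma}

\begin{proof}
Suppose that $V$ has dimension $r$ and violates \eqref{eq:dim}. The $V$-valued polynomials form a space of dimension $rT$. On this space, $W_\q(\B)$ has rank at most
\[
\sum_j(q_jT+n)\dim(B_jV)\le T(r-1/\Delta)+mn^2<rT .
\]
So $W_\q(\B)$ is not injective.

Conversely, let $f\ne0$ lie in the kernel, and let $V$ be the span of its coefficients. Put $r=\dim V$ and $r_j=\dim(B_jV)$. In any basis of $V$, the $r$ coordinates of $f$ are linearly independent polynomials. Their Wronskian is therefore nonzero, and its degree is less than $rT$. A change of basis multiplies it by a nonzero constant.

For each $j$ we can choose the basis so that $r_j$ of the coordinates are linear combinations of the entries of $B_jf$. These coordinates and their first $r-1$ derivatives vanish at $z=j$ to order at least $q_jT$. So the Wronskian vanishes there to order at least $r_jq_jT$. Summing over $j$ gives $\sum_jq_jr_j<r$.
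\end{proof}

\begin{corollary}\label{cor:robust}
There is an explicit $\theta(b,\Delta)=2^{-\poly(b,\Delta)}$ with the following property. If $\q\in Q_\B\cap[0,n+1]^m$ has denominator at most $\Delta$ and $\|\B'-\B\|\le\theta(b,\Delta)$, then $\q\in Q_{\B'}$.
\end{corollary}

\begin{proof}
The matrix $W_\q(\B)$ is rational and injective, and has length $\poly(b,\Delta)$. Its least singular value is thus at least $2^{-\poly(b,\Delta)}$. Also $\|W_\q(\B')-W_\q(\B)\|\le2^{\poly(b,\Delta)}\|\B'-\B\|$. So $W_\q(\B')$ is injective.
\end{proof}

\subsection{The denominators of the vertices}

We now extend the half-integrality of rank-two polytopes \cite{VandeVate,Valdimarsson,FSG} to a bound for all dimensions. We start with a fact about linear systems.

\begin{lemma}\label{lem:integer}
Let $A$ be an integer matrix with linearly independent columns. Let $w$ be the product of those $\ell_1$-norms of its columns that are at least $3$. If $Ax$ is integral, then $x$ has a common denominator at most $2w$.
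\end{lemma}

\begin{proof}
Suppose that a column of norm at most $2$ has an entry $\pm1$. The equation containing this entry expresses the corresponding variable as an integer combination of $1$ and the other variables. The variable occurs in at most one further equation, with coefficient $\pm1$. Eliminate it there, and delete the variable and the first equation. The columns stay independent, and no column norm increases.

Repeat this while possible. Each remaining column of norm at most $2$ then has a single nonzero entry, equal to $\pm2$. By independence these entries lie in distinct rows. So the corresponding variables are half-integer combinations of $1$ and the variables whose columns have norm at least $3$. Delete these rows and columns too.

The remaining columns are independent. A nonsingular maximal square submatrix has determinant at most $w$ in absolute value, by Hadamard's inequality. Cramer's rule finishes the proof.
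\end{proof}

\begin{proposition}\label{prop:vertex}
Every vertex of $Q_\B$ lies in $[0,n]^m$ and has denominator at most $4n^2D$.
\end{proposition}

\begin{proof}
Let $\p$ be a vertex and $J$ its support. Each $p_j$ with $j\in J$ has a positive integer coefficient in some tight inequality \eqref{eq:dim}, so $p_j\le n$.

We first reduce to a chain of subspaces, by the usual uncrossing argument. For $y\in\R^J$, put $e_y(V)=\sum_jy_j\dim(B_jV)-\dim V$. Call $V$ \emph{tight} if $e_\p(V)=0$. Each function $\dim(B_jV)$ is submodular, and $e_\p\ge0$. Hence the tight subspaces are closed under sum and intersection, and on them $\dim(B_jV)$ is modular for every $j\in J$.

Take a maximal chain $0=V_0\subsetneq\dots\subsetneq V_l$ of tight subspaces, and suppose that $e_y$ vanishes on it. Any tight $U$ is contained in $V_l$. By maximality, $(U\cap V_i)+V_{i-1}$ is $V_{i-1}$ or $V_i$. So
\[
e_y(U\cap V_i)-e_y(U\cap V_{i-1})=e_y\big((U\cap V_i)+V_{i-1}\big)-e_y(V_{i-1})=0,
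\]
and summing over $i$ gives $e_y(U)=0$. Since $\p$ is a vertex, it is therefore the only $y\in\R^J$ for which $e_y$ vanishes on the chain. In particular $|J|\le l\le n$.

Call $j$ \emph{high} if $n_j>n/2$. Put $h_i=\dim V_i-\dim V_{i-1}$ and
\[
a_{ij}=\begin{cases}\dim(V_{i-1}\cap\ker B_j)-\dim(V_i\cap\ker B_j)&\text{if $j$ is high,}\\ \dim(B_jV_i)-\dim(B_jV_{i-1})&\text{otherwise.}\end{cases}
\]
Then $\sum_i|a_{ij}|\le\rho_j$ and $\sum_ih_i\le n$. With one more variable $y_0$, the equations of the chain become
\[
\sum_{j\in J}a_{ij}y_j-h_iy_0=0\quad(1\le i\le l),\qquad\quad y_0+\sum_{j\in J\text{ high}}y_j=1 .
\]
This system has a unique solution, so the first $l$ equations define a line. Let $z$ be a primitive integer vector on that line.

Suppose $z_k\ne0$. Setting $y_k=1$ in the first $l$ equations leaves a system with independent columns and integral right side. Its solution comes from $z/z_k$, whose least common denominator is $|z_k|$. By Lemma~\ref{lem:integer}, $|z_k|\le2nD$. Finally, $\p$ is obtained by dividing $z$ by a sum of at most $n+1$ of its coordinates. Its denominator is thus at most $2n(n+1)D\le4n^2D$.
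\end{proof}

\begin{corollary}\label{cor:contain}
If $\|\B'-\B\|\le\theta(b,4n^2D)$, then $Q_\B\subseteq Q_{\B'}$.
\end{corollary}

\begin{proof}
The polyhedron $Q_\B$ is the convex hull of its vertices plus the nonnegative orthant. Its vertices lie in $Q_{\B'}$ by Proposition~\ref{prop:vertex} and Corollary~\ref{cor:robust}. The set $Q_{\B'}$ is convex and closed under increasing coordinates.
\end{proof}

\section{Exact algorithms}\label{sec:exact}

In this section we prove Theorem~\ref{thm:main}. We use two consequences of the ellipsoid method \cite[Theorems 6.4.9 and 6.5.11]{GLS}. Suppose a rational polytope is given by a strong separation oracle and a bound on the length of its defining inequalities. Then, in oracle-polynomial time, one can optimize linear functions over it (or find that it is empty). One can also write any of its rational points as a convex combination of affinely independent vertices.

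\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the $B_j$ have a nonzero common kernel, that kernel violates \eqref{eq:dim} and $P_\B$ is empty. Assume from now on that they do not.

Suppose first that $d\le D$. Lemma~\ref{lem:wronsk} decides feasibility and finds a violating subspace by linear algebra. In the feasible case, apply Theorem~\ref{thm:alt} with $\theta=\theta(b,d)$. Corollary~\ref{cor:robust} excludes outcome (b).

It remains to give algorithms that are polynomial in $D$. Put $\Delta=4n^2D$ and $\theta=\theta(b,\Delta)$.

\emph{Feasibility, the constant and the scaling.} Apply Theorem~\ref{thm:alt}. In outcome (b) we have $\p\notin Q_{\B'}$, so $\p\notin Q_\B$ by Corollary~\ref{cor:contain}.

\emph{Optimization.} Let $Q=Q_\B\cap[0,n+1]^m$. Given a rational point $\q$ of the box, with denominator $d'$, run Algorithm 1 with $\eta=1/(2nd')$. If it outputs $X$, then $\q\in Q$ by Lemma~\ref{lem:cert}. If it outputs $(\B',V)$, then $\q$ violates the inequality $\sum_jy_j\dim(B_j'V)\ge\dim V$, which is valid on $Q$ by Corollary~\ref{cor:contain}. This gives strong separation oracles for $Q$ and $P_\B$, running in time $\poly(b,D,\log d')$. Hence we can optimize over both.

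\emph{A violating subspace for $\B$ itself.} Suppose $\p\notin Q_\B$. We construct a point of small denominator whose violating subspaces are also violating for $\p$. A similar device is used for rank two in~\cite{FSG}.

Every point of $Q$ dominates a convex combination of vertices of $Q_\B$. It is therefore a convex combination of such vertices with some coordinates raised to $n+1$. So the vertices of $Q$ also have denominator at most $\Delta$.

The point $o=(n+1,\dots,n+1)$ satisfies \eqref{eq:dim} strictly for every $V\ne0$. By optimization, find the first point $z$ of $Q$ on the segment from $\p$ to $o$. Some $V\ne0$ is tight at $z$, and every such $V$ is violating for $\p$.

Write $z$ as a convex combination, with positive weights, of at most $m+1$ vertices of $Q$. Let $\bar z$ be the plain average of these vertices. An inequality \eqref{eq:dim} that is tight at $z$ is tight at each of them, and so at $\bar z$. Any other has slack at least $1/\Delta$ at one of them, and so slack at least $1/((m+1)\Delta)$ at $\bar z$.

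Put $N=2mn(m+1)\Delta$ and $q_j=\max\{0,(\lceil N\bar z_j\rceil-1)/N\}$. Each positive coordinate of $\bar z$ decreases strictly, and by at most $1/N$. So $\q$ violates exactly those inequalities with $V\ne0$ that are tight at $z$. Lemma~\ref{lem:wronsk}, applied to $\q$, finds such a $V$ in time $\poly(b,D)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vertices}]
Take $\theta=\theta(b,\Delta)$. By Corollary~\ref{cor:robust} and convexity, $P_\B\subseteq Q_{\B'}$ whenever $\|\B'-\B\|\le\theta$. So outcome (b) of Theorem~\ref{thm:alt} always gives an inequality separating $\p$ from $P_\B$. That algorithm is thus a strong separation oracle for $P_\B$, and on feasible data it has outcome (a).
\end{proof}

\section{Lower bound on the size of a scaling}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. The idea is that a map of rank $r+1$ can raise a number to the $r$-th power. Repeating this gives a feasible datum doubly exponentially close to an infeasible one. An exponential lower bound for the different problem of tensor scaling appears in~\cite{FR}.

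\begin{construction}
Put $r_k=\rho_k-1$, $E=r_1\cdots r_K$ and $n=2(1+\sum_kr_k)$. Split $\R^n$ into two-dimensional \emph{blocks}, each identified with the polynomials in $z$ of degree at most $1$. For $0\le k<K$, level $k$ consists of the blocks $x_{k,i}$ with $0\le i<r_{k+1}$. Level $K$ has the single block $x_{K,0}$. Put
\[
\beta_k=\frac1{4n^2r_1\cdots r_k}\quad(0\le k\le K),\qquad t=2^{-24n^3}.
\]
For a real parameter $s$, the tuple $\B(s)$ contains the following \emph{links}:
\begin{itemize}
\item for $1\le k\le K$, the \emph{power map} $\sum_{i<r_k}z^ix_{k-1,i}(z)+x_{k,0}(z^{r_k})$ onto the polynomials of degree at most $r_k$, with exponent $\beta_k$;
\item the evaluations $x_{0,0}(t)$ and $x_{K,0}(s)$, with exponents $\beta_0$ and $\beta_K$;
\item the \emph{ties} $x_{k,i}-x_{k,0}$ for $i\ge1$, with exponent $1/(2n)$.
\end{itemize}
It also contains the projection onto each block. The exponent of this projection is $1$ minus half the total exponent of the links that involve the block.
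\end{construction}

The rank of each link equals the number of blocks it involves, so $\sum_jp_jn_j=n$. The exponents are positive, with common denominator $8n^2E$. The $k$-th power map has rank $\rho_k\le n/2$, and all other maps have rank at most $2$.

\begin{lemma}\label{lem:example}
The datum $(\B(s),\p)$ is feasible for $s\ne t^E$. For $s=t^E$, some subspace violates \eqref{eq:dim} by $\beta_K$.
\end{lemma}

\begin{proof}
Let $V_a$ be the projection of $V$ to block $a$. The slack of $V$ in \eqref{eq:dim} is
\[
e(V)=\Big(\sum_a\dim V_a-\dim V\Big)+\sum_{\text{links }j}p_j\Big[\dim(B_jV)-\frac12\sum_{a\text{ involved in }j}\dim V_a\Big].
\]
Each square bracket is at least $-n_j$. The ties have total rank at most $n$, and so do the other links.

If $V\ne\bigoplus_aV_a$, then $e(V)\ge1-\frac12-\frac1{4n}>0$. So let $V=\bigoplus_aV_a$. The bracket of a tie is now $0$ if its two subspaces $V_a$ are equal, and at least $1/2$ otherwise. In the second case $e(V)\ge\frac1{4n}-n\beta_0=0$. We may thus assume that all blocks of level $k$ carry the same subspace $W_k$.

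Let $\ell(u)$ be the line spanned by $z-u$, and let $\ell(\infty)$ be the line of constants. Put $\chi_k=1$ if $W_k$ is a line, and $\chi_k=0$ otherwise. With $r=r_k$, the image of $V$ under the $k$-th power map has the following dimension.
\[
\begin{array}{c|ccc}
&\dim W_k=0&\dim W_k=1&\dim W_k=2\\\hline
\dim W_{k-1}=0&0&1&2\\
\dim W_{k-1}=1&r&r\text{ or }r+1&r+1\\
\dim W_{k-1}=2&r+1&r+1&r+1
\end{array}
\]
The middle entry is $r$ exactly when $W_{k-1}=\ell(u)$ and $W_k=\ell(u^r)$ for some $u$, where $\infty^r=\infty$. In all nine cases the bracket equals
\[
\tfrac12(r_k\chi_{k-1}-\chi_k)+\sigma_k\qquad\text{with }\sigma_k\in\{0,1\}.
\]
When $W_k$ is a line, $\sigma_k=0$ exactly in the case $W_{k-1}=\ell(u)$, $W_k=\ell(u^{r})$.

The bracket of the first evaluation is $-\chi_0/2+\sigma_0$, where $\sigma_0$ indicates that $W_0$ is a line other than $\ell(t)$. The bracket of the last evaluation is $\chi_K/2-1\{W_K=\ell(s)\}$. Since $\beta_kr_k=\beta_{k-1}$, the terms $\chi_k$ cancel, and
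\[
e(V)=\sum_{k=0}^K\beta_k\sigma_k-\beta_K\,1\{W_K=\ell(s)\}.
\]
All $\beta_k$ are at least $\beta_K$. So $e(V)<0$ exactly when $W_K=\ell(s)$ and all $\sigma_k$ vanish, and then $e(V)=-\beta_K$. Working back from level $K$, these conditions force every $W_k$ to be a line. They then force $W_k=\ell(t^{r_1\cdots r_k})$ for all $k$. So they can be met if and only if $s=t^E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the feasible datum $(\B(0),\p)$, and let $B_j'=C_j^{-1}B_j(0)C$ be a $1$-scaling. Then $\|B_j'\|^2\le2$ and $\BL(\B',\p)\le2$. Let $c$ be the scalar $C_j$ that belongs to the last evaluation, and put $\nu=t^{E/2}$. We show that $\|C\|/|c|>1/\nu=2^{12n^3E}$. This forces the scaling to have length at least $E$.

Suppose not, and apply the same scaling to $\B(t^E)$. The result $\B''$ satisfies $\|\B''-\B'\|\le t^E\|C\|/|c|\le\nu$. By Lemma~\ref{lem:example}, there is a subspace $V$ such that the numbers $k_j=\dim(B_j''V)$ satisfy $\sum_jp_jk_j=\dim V-\beta_K$.

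At most $k_j$ singular values of $B_j'\Pi_V$ exceed $\nu$. So for $X=I+\nu^{-2}\Pi_V$ we have
\[
\det(B_j'XB_j'^T)\le4^{n_j}\nu^{-2k_j},\qquad\det X\ge\nu^{-2\dim V}.
\]
By \eqref{eq:inf}, $\BL(\B',\p)\ge2^{-n}\nu^{-\beta_K}=2^{2n}>2$, a contradiction. Finally, $E\ge\sqrt D$ because $\rho-1\ge\sqrt\rho$ for $\rho\ge3$.
\end{proof}

\section{Randomly perturbed data and Horn's problem}\label{sec:smooth}

In this section we prove Theorem~\ref{thm:smooth} and Corollary~\ref{cor:horn}. Both follow from one lemma about maps that may share rows.

Let $G=(G_1,\dots,G_k)$ be a tuple of $k\le m$ matrices, each with $n$ columns and at most $n$ rows. Fix a pattern in which each $B_j(G)$ consists of the first $n_j$ rows of one of the $G_a$. Construction~\ref{con:round} scans rows in order, so it preserves this pattern. That is, it turns $\B(G)$ into $\B(G')$, where $G'$ differs from $G$ by at most $\theta$ in each entry.

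\begin{lemma}\label{lem:random}
Perturb the entries of $G$ as in Theorem~\ref{thm:smooth}, with $c$ a large enough polynomial, and let $\theta=\sigma\gamma2^{-c}$. With probability at least $1-\gamma$, the maps $\B(G)$ are surjective and
\[
Q_{\B(G'')}\subseteq Q_{\B(G')}
\]
for every $G'$ within $\theta$ of $G$ entrywise and every real $G''$ for which the maps $\B(G'')$ are surjective.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:vertex} does not use rationality of the maps, and $D\le n^m$. So only $2^{\poly(n,m)}$ points $\q$ occur as vertices of the polyhedra $Q_{\B(G'')}$. For each of them, consider
\[
\det\big(W_\q(\B(G))^TW_\q(\B(G))\big)
\]
as a polynomial in the entries of $G$. By Lemma~\ref{lem:wronsk} it is not identically zero, and $\q\in Q_{\B(G')}$ wherever it does not vanish. Add the polynomials $\det(B_j(G)B_j(G)^T)$ to this list. All the polynomials have $v\le mn^2$ variables and degree at most some $L=2^{\poly(n,m)}$. It suffices to show that none of them vanishes within $\theta$ of $G$.

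Put $\tau=2vL\theta$. Let $R$ be a partial derivative, of any order $\ge0$, of a listed polynomial, with $R\not\equiv0$. Fix a variable $i$. By the Schwartz-Zippel lemma, $R(G)=0$ with probability at most $L/N$. If $R(G)\ne0$, then $|\partial_iR(G)|\le(L/\tau)|R(G)|$, unless the $i$-th entry of $G$ lies within $\tau$ of a complex root of $R$ viewed as a polynomial in that entry. This last event has probability at most $L(2\tau/\sigma+1/N)$.

Each listed polynomial gives at most $v(L+1)^v$ pairs $(R,i)$, so there are $2^{\poly(n,m)}$ pairs in all. For $c$ large enough, none of the bad events occurs with probability at least $1-\gamma$.

In that case every listed polynomial $\Phi$ satisfies $\Phi(G)\ne0$. By induction it also satisfies $|\partial^\alpha\Phi(G)|\le(L/\tau)^{|\alpha|}|\Phi(G)|$ for all $\alpha$. Taylor's formula gives
\[
|\Phi(G')-\Phi(G)|\le(e^{vL\theta/\tau}-1)\,|\Phi(G)|=(\sqrt e-1)\,|\Phi(G)|<|\Phi(G)| .\qedhere
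\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Apply Lemma~\ref{lem:random} with one matrix $G_j=B_j$ for each map, and with $G''=G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:horn}]
We use the standard encoding by flags~\cite{Klyachko,Franks}. Order each spectrum decreasingly, and put $\kappa=-\sum_a\lambda^{(a)}_n$. If $H_1,\dots,H_k$ is a solution, the matrices $H_a-\lambda_n^{(a)}I$ are positive semidefinite and sum to $\kappa I$. So $\kappa\ge0$, and if $\kappa=0$ all the $H_a$ are scalar. Assume $\kappa>0$.

For $1\le i<n$, let $B_{a,i}(G)$ consist of the first $i$ rows of $G_a$, with exponent $p_{a,i}=(\lambda_i^{(a)}-\lambda^{(a)}_{i+1})/\kappa$. Let the rows of $G_a''$ be orthonormal eigenvectors of $H_a$, in order. For $\B(G'')$ we have $S(I)=I$. Hence $\sum_{a,i}i\,p_{a,i}=n$, and $\p\in Q_{\B(G'')}$ by Lemma~\ref{lem:cert}.

Choose $G$ at random as in Lemma~\ref{lem:random}, starting from zero matrices, with $\sigma=1$, $\gamma=1/2$ and $N=2^{c+1}$. Run Algorithm 1 on $(\B(G),\p)$ with $\eta=\min\{1/(2nd),\,\eps/(\kappa n)\}$. With probability at least $1/2$ it cannot stop in step 2, so it outputs a matrix $X$. For each $a$, the projections $P_{a,i}(X)$ are nested and have ranks $1,\dots,n-1$. Therefore
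\[
\lambda^{(a)}_nI+\kappa\sum_ip_{a,i}P_{a,i}(X)
\]
has spectrum $\lambda^{(a)}$. The sum of these matrices is $\kappa(S(X)-I)$, which has norm at most $\eps$ by Lemma~\ref{lem:cert}. Their entries can be computed from $X$ to precision $\eps$ in polynomial time.
\end{proof}

\section{Conclusion and open questions}\label{sec:open}

We have shown that a large denominator does not by itself make a BL datum expensive. The cost is controlled by the logarithm of the inverse distance to infeasibility, and this quantity is at most $\poly(b,\min(d,D))$. For algorithms that output a scaling, the dependence on $D$ cannot be improved beyond a polynomial. We close with three questions.

\begin{enumerate}
\item Can the constant of a rank-two datum be approximated with a number of arithmetic operations that is independent of the lengths of the matrix entries and of the exponents?
\item The polynomials in our bounds have high degree. Can the dependence on $D$ in Theorem~\ref{thm:main} be made nearly linear?
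\item By Corollary~\ref{cor:vertices}, one can optimize in polynomial time over every BL polytope with integral vertices. Which combinatorial polytopes arise in this way? The perfect matching polytope of a general graph, proposed in~\cite{GGOW}, is a natural test case.
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{AGLOW} Z. Allen-Zhu, A. Garg, Y. Li, R. Oliveira, A. Wigderson. Operator scaling via geodesically convex optimization, invariant theory and polynomial identity testing. STOC 2018.
\bibitem{BH} T. B\'enard, W. He. Effective Brascamp-Lieb inequalities. Preprint, 2025.
\bibitem{BBBCF} J. Bennett, N. Bez, S. Buschenhenke, M. Cowling, T. Flock. On the nonlinear Brascamp-Lieb inequality. \emph{Duke Math. J.} 169, 2020.
\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ, T. Tao. The Brascamp-Lieb inequalities: finiteness, structure and extremals. \emph{Geom. Funct. Anal.} 17, 2008.
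\bibitem{BGT} N. Bez, A. Gauvan, H. Tsuji. Operator capacity, the Brascamp-Lieb inequality and geometric programming. arXiv:2508.02118.
\bibitem{BFGOWW} P. B\"urgisser, C. Franks, A. Garg, R. Oliveira, M. Walter, A. Wigderson. Towards a theory of non-commutative optimization. FOCS 2019.
\bibitem{CGGRT} A. Chatterjee, S. Ghosh, R. Gurjar, R. Raj, T. Thierauf. Bipartite matching is in NC. ECCC TR26-100, 2026.
\bibitem{Franks} C. Franks. Operator scaling with specified marginals. STOC 2018.
\bibitem{FR} C. Franks, P. Reichenbach. Barriers for recent methods in geodesic optimization. CCC 2021.
\bibitem{FSG} C. Franks, T. Soma, M. Goemans. Shrunk subspaces via operator Sinkhorn iteration. SODA 2023.
\bibitem{GGOW} A. Garg, L. Gurvits, R. Oliveira, A. Wigderson. Algorithmic and optimization aspects of Brascamp-Lieb inequalities, via operator scaling. \emph{Geom. Funct. Anal.} 28, 2018. arXiv:1607.06711.
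\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{GK} V. Guruswami, S. Kopparty. Explicit subspace designs. \emph{Combinatorica} 36, 2016.
\bibitem{Hirai} H. Hirai. Horospherically convex optimization for fractional subspace packing and its applications. arXiv:2608.13972.
\bibitem{HIOS} H. Hirai, Y. Iwamasa, T. Oki, T. Soma. Algebraic combinatorial optimization on the degree of determinants of noncommutative symbolic matrices. arXiv:2310.15502.
\bibitem{Klyachko} A. Klyachko. Stable bundles, representation theory and Hermitian operators. \emph{Selecta Math.} 4, 1998.
\bibitem{Lieb} E. Lieb. Gaussian kernels have only Gaussian maximizers. \emph{Invent. Math.} 102, 1990.
\bibitem{LSW} N. Linial, A. Samorodnitsky, A. Wigderson. A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents. STOC 1998.
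\bibitem{Renegar} J. Renegar. Incorporating condition measures into the complexity theory of linear programming. \emph{SIAM J. Optim.} 5, 1995.
\bibitem{ST} D. Spielman, S.-H. Teng. Smoothed analysis of algorithms. \emph{J. ACM} 51, 2004.
\bibitem{SV} D. Straszak, N. Vishnoi. Maximum entropy distributions: bit complexity and stability. COLT 2019.
\bibitem{Valdimarsson} S. Valdimarsson. The Brascamp-Lieb polyhedron. \emph{Canad. J. Math.} 62, 2010.
\bibitem{VandeVate} J. Vande Vate. Fractional matroid matchings. \emph{J. Combin. Theory Ser. B} 55, 1992.
\end{thebibliography}

\end{document}
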